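\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bx}{\mathbf x}

\title{Perfect Matching Formulas for All Graph LP Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian, Chepuri, Kelley, and Zhang expressed certain cluster variables in the graph LP algebra of a tree as sums over admissible matchings of hypergraphs. We give matching formulas for every cluster variable, in every cluster, for every directed graph. They use ordinary perfect matchings, and all weights come from the chosen cluster. In rank $n$, one bipartite graph with $O(n^32^n)$ edges yields all expansions in a given cluster, and $2^{n-3}$ edges can be necessary. With hyperedges, we reach the least possible size for each individual variable, up to a factor $O(n^6)$. We also give planar bipartite formulas, which for clusters of $Y$-variables have size quasi-polynomial in $n$ and the least possible size.
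\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a cluster algebra \cite{FZ}, every cluster variable is a Laurent polynomial in any fixed cluster. For cluster algebras from surfaces, these Laurent polynomials are generating functions for perfect matchings of \emph{snake graphs} \cite{MS,MSW}.

Lam and Pylyavskyy \cite{LP1} extended the Laurent phenomenon to \emph{LP algebras}, whose exchange polynomials need not be binomials. In \cite{LP2} they attached an LP algebra $\cA_\Gamma$ to each directed graph $\Gamma$ and conjectured that its Laurent expansions have nonnegative coefficients. The cluster variables of $\cA_\Gamma$ are the variables $X_i$, indexed by vertices, and the variables $Y_S$, indexed by strongly connected sets of vertices.

Banaian, Chepuri, Kelley, and Zhang found combinatorial expansion formulas for these algebras, first with hyper $T$-paths \cite{BCKZ1} and then with a hypergraph version of snake graphs \cite{BCKZ2}. Their matching formula \cite[Theorem 4.8]{BCKZ2} has three limitations.
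\begin{enumerate}[(1)]
\item The graph must be a tree, the cluster must consist of $Y$-variables, and the set $S$ must be \emph{weakly rooted} with respect to the cluster.
\item The matchings have variable valences and are subject to four admissibility conditions.
\item The edge weights may involve variables outside the cluster, so the formula is not always a Laurent expansion.
\end{enumerate}

The positivity conjecture has since been proved for all directed graphs by Glew \cite{Glew}. Glew and Pylyavskyy \cite{GP} gave a second proof and also established positivity in the basis of cluster monomials. Both proofs of Laurent positivity are recursions, which can be iterated to give explicit positive expressions. As far as we know, however, the formula of \cite{BCKZ2} is still the most general matching formula.

Once positivity is known, the mere existence of a matching formula says nothing, since one can join two vertices by one edge for each term. The value of a snake graph is that it can be exponentially smaller than the expansion it encodes. An expansion with $M$ terms, counted with multiplicity, requires at least $\log_2M$ edges, and we measure our formulas against this bound. In rank $n$, the number $M$ can be as large as $2^{2^{n-3}}$, even for trees.

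We remove all three limitations. The precise statements are Theorems \ref{thm:main} and \ref{thm:lower}.

\medskip
\noindent\textbf{Main Result:} Let $\Gamma$ be any directed graph on $n$ vertices, let $\bx$ be any cluster of $\cA_\Gamma$, and let $Y$ be any cluster variable, with $M$ terms in its expansion in $\bx$. This expansion is the generating function for all perfect matchings of each of the following:
\begin{enumerate}[(1)]
\item a bipartite graph with $O(n^32^n)$ edges, obtained by deleting two vertices from a graph that does not depend on $Y$;
\item a hypergraph with $O(n^6\log(2M))$ edges, each having at most four vertices;
\item a planar bipartite graph with $2^{O(n)}$ edges. If $\bx$ consists of $Y$-variables, there is also one whose size is quasi-polynomial in $n+\log M$.
\end{enumerate}
Up to a polynomial factor in $n$, the size in (1) is optimal in the worst case, and the size in (2) is optimal for every $\Gamma$, $\bx$, and $Y$.
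\medskip

The main new ingredient is a $T$-path formula valid for all directed graphs (Theorem \ref{thm:Tpath}). The recursions in \cite{Glew,GP} remove a vertex from the top of the nested collection. We instead eliminate vertices from the bottom, and the resulting walks can be recognized by storing only one bit for each vertex of $\Gamma$. This gives (1). For (2) and (3) we show that a single long $T$-path, or a single $T$-path that leaves a nested set many times, forces $M$ to be large. The devices that convert these facts into graphs are standard, and we credit them where they are used. Our proofs do not use \cite{Glew,GP}.

The paper is organized as follows. Section \ref{sec:background} recalls graph LP algebras and perfect matchings. Section \ref{sec:construction} constructs the graphs in (1) and (2), and Section \ref{sec:main} states the main theorem. Section \ref{sec:Tpaths} describes the matchings in terms of $T$-paths. Parts (1) and (2) are proved in Section \ref{sec:proof}, and part (3) in Section \ref{sec:planar}. Section \ref{sec:counting} counts the matchings and proves the lower bounds.

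\section{Background}\label{sec:background}

\subsection{Graph LP Algebras}

Write $[k]=\{1,\dots,k\}$ and $[k,n]=\{k,\dots,n\}$. Let $\Gamma$ be a directed graph on $[n]$ without loops or multiple arrows. An undirected edge is regarded as a pair of opposite arrows. The \emph{graph LP algebra} $\cA_\Gamma$ is the LP algebra over $\mathbb Z[A_1,\dots,A_n]$ with initial cluster $X_1,\dots,X_n$ and exchange polynomials $A_i+\sum_{i\to j}X_j$. Define an $n\times n$ matrix $N$ by
\[
N_{ii}=\frac{A_i+\sum_{i\to j}X_j}{X_i},\qquad N_{ij}=-1\ \text{ if } i\to j,
\]
with all other entries zero. For $S\subseteq[n]$, let $Y_S=\det N_S$ be the principal minor on $S$, with $Y_\emptyset=1$. We need only the following facts about $\cA_\Gamma$.

\begin{thm}[{\cite[Theorem 1.1, Lemmas 3.4 and 4.2, Proposition 4.5]{LP2}}]\label{thm:LP}
The cluster variables of $\cA_\Gamma$ are the $X_i$ and the $Y_I$ with $I$ nonempty and strongly connected. Each $Y_S$ is the product of the $Y_I$ over the strongly connected components $I$ of $S$. The clusters are exactly the sets which, after relabeling the vertices, have the form
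\[
\bx=\{Y_{I_1},\dots,Y_{I_u},X_{u+1},\dots,X_n\},\qquad 0\le u\le n,
\]
where $I_k$ is the strongly connected component of $k$ in the subgraph induced on $[k]$.
\end{thm}

We fix a cluster $\bx$ and such a labeling. The sets $I_1,\dots,I_u$ form the nested collection of $\bx$, and the clusters studied in \cite{BCKZ2} are those with $u=n$. A \emph{monomial} will mean a product of the $A_i$ and of integer powers of elements of $\bx$, with coefficient $1$.

For $k\le u$, a strongly connected component of $[k]$ with largest element $j$ equals $I_j$. Hence
\[
Z_k:=Y_{[k]}/Y_{[k-1]}\qquad(1\le k\le u)
\]
is a monomial. For trees it is the quantity $Z(k)$ of \cite{BCKZ2}.

Let $\widehat\Gamma$ be obtained from $\Gamma$ by adding a vertex $n+1$ and an arrow $i\to n+1$ for each $i\in[n]$. Put $X_{n+1}=1$ and $a_{i,n+1}=A_i$. For $i,j\in[n]$, put $a_{ij}=1$ if $i\to j$ and $a_{ij}=0$ otherwise.

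Throughout, $Y$ denotes one of the $X_i$ with $i\in[n]$ or one of the $Y_S$ with $S\subseteq[n]$. We write $M=M(Y)$ for the value of its Laurent expansion when all $A_i$ and all elements of $\bx$ are set to $1$. All implied constants are absolute.

\subsection{Perfect Matchings}

A \emph{perfect matching} of a graph or hypergraph $\cG$ is a set of edges covering every vertex exactly once. Our edges are weighted by monomials, and we put
\[
\chi(\cG)=\sum_P\prod_{e\in P}\wt(e),
\]
where $P$ runs over all perfect matchings. Multiplying the weights of all edges at one vertex by a monomial multiplies $\chi(\cG)$ by that monomial. Negative exponents can therefore be collected into a single denominator, as in \cite{MS,BCKZ2}.

A \emph{network} is a weighted acyclic directed graph. To \emph{split} a network, replace each node $\sigma$ by two vertices $\sigma^\circ,\sigma^\bullet$ joined by an edge of weight $1$, and replace each arc $\sigma\to\tau$ by an edge $\sigma^\bullet\tau^\circ$ of the same weight. The result is bipartite. The next lemma is standard; compare \cite{Val}.

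\begin{lemma}\label{lem:split}
Let $s\ne t$ be nodes of a network. After splitting and deleting $s^\circ$ and $t^\bullet$, the perfect matchings are in weight-preserving bijection with the paths from $s$ to $t$.
\end{lemma}

\begin{proof}
A perfect matching amounts to a set of arcs in which $s$ has only one outgoing arc, $t$ has only one incoming arc, and every other node has either no arc or one arc of each kind. Since the network is acyclic, these sets are exactly the paths from $s$ to $t$.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{The Network of a Cluster}

Place a lamp at each vertex of $\Gamma$. A walker moves against the arrows of $\widehat\Gamma$ in rounds $k=1,\dots,n+1$. Put $\bar k=\min(k,u)$. In round $k$, a vertex is \emph{low} if it is at most $\bar k$, and \emph{high} otherwise. The walker may step onto a vertex $w$ only if its lamp is on. The step switches this lamp off and switches on all low lamps smaller than $w$.

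\begin{defn}\label{def:network}
The nodes of the network $\cD$ are the \emph{states} $(k,v,\Lambda)$ with $1\le k\le n+2$, $0\le v\le n+1$, and $\Lambda\subseteq[n]$. Here $\Lambda$ is the set of lamps that are on, and $v$ is the position of the walker, with $v=0$ meaning that round $k$ has not begun. The arcs, which we call \emph{moves}, are as follows.
\begin{itemize}
\item \emph{Skip}, for $k\le n$: $(k,0,\Lambda)\to(k+1,0,\Lambda)$. This is allowed with weight $Z_k$ if $k\le u$ and $k\in\Lambda$, and with weight $1$ if $k>u$ and $k\notin\Lambda$.
\item \emph{Start}, for $k\le n+1$: $(k,0,\Lambda)\to(k,b,\Lambda)$, with weight $X_b/X_k$. We require $b\notin\Lambda$. If $k\le u$ we require $b=k$. If $k>u$ we require $b>u$ and $k\in\Lambda\cup\{n+1\}$.
\item \emph{Step}, for $k\le n+1$ and an arrow $w\to v$ of $\widehat\Gamma$ with $w\in\Lambda$:
\[
(k,v,\Lambda)\to\bigl(k,\,w,\,(\Lambda\setminus\{w\})\cup[\min(w-1,\bar k)]\bigr).
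\]
The weight is $a_{wv}/Z_w$ if $w$ is low and $a_{wv}$ if $w$ is high.
\item \emph{Stop}, for $k\le n$: $(k,k,\Lambda)\to(k+1,0,\Lambda\cup[\bar k])$, with weight $1$.
\item \emph{Finish}, for $i\in[n]$: $(n+1,i,\Lambda)\to(n+2,i,\emptyset)$, with weight $1$.
\end{itemize}
\end{defn}

All weights are monomials. A step decreases $\sum_{w\in\Lambda}2^w$, a start occurs at most once per round, and every other move increases $k$. Thus $\cD$ is acyclic. We attach two states $s,t$ to $Y$:
\[
\begin{array}{lll}
s=(1,0,S), & t=(n+1,0,[u]) & \text{if } Y=Y_S,\\[2pt]
s=(n+1,0,[u]),\quad & t=(n+2,i,\emptyset)\quad & \text{if } Y=X_i.
\end{array}
\]
A \emph{run} for $Y$ is a path from $s$ to $t$ in $\cD$.

\subsection{The Bipartite Graph}

Let $\cG$ be the graph obtained by splitting $\cD$, and let $\cG_Y$ be $\cG$ with $s^\circ$ and $t^\bullet$ deleted. Thus a single graph serves for all variables. In type $A$, the model of Carroll and Price has the same feature; see \cite{Propp}.

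\subsection{The Hypergraph}

The graph $\cG$ is large because each vertex records all the lamps. With hyperedges we can record them separately, in a tableau like the one in Cook's theorem \cite{Cook}.

View a state as the contents of $n+1$ \emph{registers}. Register $0$ holds $(k,v)$, and register $r\in[n]$ holds the status of lamp $r$. The \emph{type} of a move is the pair consisting of the old and new values of register $0$. There are $O(n^3)$ types. By Definition \ref{def:network}, the weight of a move depends only on its type, and a type acts on each register separately: it accepts certain values of that register and sends each of them to a new value. A move of that type exists exactly when the values of all registers are accepted. We add one more type, \emph{wait}, which has weight $1$, accepts only the values in the state $t$, and changes nothing.

Let $L$ be the largest number of moves in a run for $Y$. The hypergraph $\cH_Y$ is built from square tiles arranged in rows $0,\dots,n$, from south to north, and columns $1,\dots,L$, from west to east.
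\begin{enumerate}[(1)]
\item The west and east sides of a tile in row $r$ each carry one vertex for every value of register $r$. The south and north sides each carry one vertex for every type, except on the outer boundary, where they carry none.
\item Suppose that a type $\theta$ sends the value $p$ of register $r$ to $q$. Then each tile in row $r$ has a \emph{tile edge} consisting of $p$ on the west, $q$ on the east, and $\theta$ on the south and north, where present. Its weight is that of $\theta$ if $r=0$, and $1$ otherwise.
\item Vertices with equal labels on the facing sides of adjacent tiles are joined by an ordinary edge of weight $1$.
\item On the west boundary we keep only the vertices given by the state $s$, and on the east boundary only those given by $t$. The other vertices there are deleted together with their edges.
\end{enumerate}

\begin{prop}\label{prop:runs}
The perfect matchings of $\cG_Y$, and those of $\cH_Y$, are in weight-preserving bijection with the runs for $Y$.
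\end{prop}

\begin{proof}
For $\cG_Y$ this is Lemma \ref{lem:split}. In a perfect matching of $\cH_Y$, one end of an ordinary edge is covered by a tile edge if and only if the other end is. So the tile edges of adjacent tiles use the same labels on the facing sides, and in particular they are equally many. Each tile in the first column has exactly one, and hence so does every tile.

A perfect matching is therefore a choice of one tile edge in each tile, with labels agreeing across all sides. Each column selects a type, and each row follows one register from its value in $s$ to its value in $t$. This is a sequence of $L$ moves and waits leading from $s$ to $t$. As $\cD$ is acyclic, it is a run followed by waits. Each run arises exactly once, with the correct weight.
\end{proof}

\section{Cluster Expansions from Perfect Matchings}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a directed graph on $[n]$ and $\bx$ a cluster of $\cA_\Gamma$. Let $Y$ be any $X_i$ or any $Y_S$, and put $M=M(Y)$ and $m=n+\log_2(2M)$.
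\begin{enumerate}[(1)]
\item We have $\chi(\cG_Y)=Y$, and the bipartite graph $\cG_Y$ has $O(n^32^n)$ edges.
\item We have $\chi(\cH_Y)=Y$, and the hypergraph $\cH_Y$ has $O(n^6\log(2M))$ edges.
\item There is a planar bipartite graph $\mathcal P$ with monomial weights and $2^{O(n)}$ edges such that $\chi(\mathcal P)=Y$. If $\bx$ consists of $Y$-variables, there is also such a graph with $\exp(O(\log^3m))$ edges.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm:lower} gives the matching lower bounds for (1) and (2). We do not know whether hyperedges can always be avoided at a cost polynomial in $m$. Also, our graphs do not specialize to the snake graphs of \cite{MS} when $\Gamma$ is a path. Where the formula of \cite{BCKZ2} applies with all its weights in the cluster, its hypergraph may be smaller than $\cH_Y$, though only by a factor $O(n^6)$.
\end{remark}

The proof occupies Sections \ref{sec:proof} and \ref{sec:planar}. We first describe the runs directly in terms of $\Gamma$.

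\section{$T$-paths}\label{sec:Tpaths}

We regard a walk $\omega=(v_0,\dots,v_\ell)$ along the arrows of $\widehat\Gamma$ as a word whose letters are vertices. A \emph{factor} of a word is a string of consecutive letters. For $0\le h\le u$, put
\[
w_h(\omega)=\prod_{0\le p<\ell}a_{v_pv_{p+1}}\prod_{\substack{0\le p<\ell\\ v_p\le h}}Z_{v_p}^{-1}.
\]
This weight is multiplicative under concatenation of walks.

Call a word \emph{reduced} if between any two occurrences of the same letter there is a larger letter. Such words are also known as vertex rankings of a path. The largest letter of a reduced word occurs once. Hence the number $\rho_j$ of reduced words in $j$ given letters, including the empty word, satisfies
\begin{equation}\label{eq:rho}
\rho_0=1,\qquad \rho_j=\rho_{j-1}+\rho_{j-1}^2,\qquad \rho_j\ge2^{2^{j-1}}\quad(j\ge1).
\end{equation}

\begin{defn}\label{def:Tpath}
A \emph{$T$-path for $Y_S$} is a sequence $(\omega_1,\dots,\omega_n)$ in which each $\omega_k$ is empty or is a walk with at least one arrow, subject to the rules below. Put $B_1=S$, and obtain $B_{k+1}$ from $B_k$ by removing $k$ and all letters of $\omega_k$. Thus $B_k\subseteq[k,n]$. The letters of $\omega_k$ are called low or high as in round $k$.
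\begin{enumerate}[(i)]
\item If $k\le u$ and $k\in B_k$, then $\omega_k$ is empty and has weight $Z_k$.
\item If $k\le u$ and $k\notin B_k$, then either $\omega_k$ is empty and has weight $1$, or it is a reduced walk from $k$ to $k$ whose high letters are distinct elements of $B_k$. Such a walk has weight $w_k(\omega_k)$.
\item If $k>u$ and $k\in B_k$, then $\omega_k$ is a reduced walk from $k$ to a high vertex $b\notin B_k$, and its other high letters are distinct elements of $B_k$. It has weight $w_u(\omega_k)X_b/X_k$.
\item If $k>u$ and $k\notin B_k$, then $\omega_k$ is empty and has weight $1$.
\end{enumerate}
The weight of the $T$-path is the product of the weights of the $\omega_k$.

A \emph{$T$-path for $X_i$} is a reduced walk $\omega$ from $i$ to a vertex $b>u$, possibly with no arrows, in which all letters but the last are at most $u$. It has weight $w_u(\omega)X_b$, and we assign it to round $n+1$.
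\end{defn}

\begin{prop}\label{prop:Truns}
The $T$-paths for $Y$ are in weight-preserving bijection with the runs for $Y$.
\end{prop}

\begin{proof}
Let $Y=Y_S$, and suppose inductively that round $k$ begins in the state with $\Lambda=[\min(k-1,u)]\cup B_k$. In cases (i) and (iv) the only move is a skip. In cases (ii) and (iii) the round consists of a start, some steps, and a stop at $k$, so the walker traverses a walk backwards. In case (ii), a round with no steps corresponds to the empty $\omega_k$.

The following two statements hold after the start and are preserved by each step.
\begin{itemize}
\item A low lamp is off exactly when its vertex has been visited in this round and no larger vertex has been visited since.
\item A high lamp is on exactly when its vertex lies in $B_k$ and has not been visited in this round.
\end{itemize}
So the walks that can be traversed are exactly those allowed in (ii) and (iii). In each case the weights agree, and the next round begins with $\Lambda=[\bar k]\cup B_{k+1}$. For $Y=X_i$, the same argument applies to round $n+1$, in which all high lamps are off.
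\end{proof}

\begin{thm}\label{thm:Tpath}
For every directed graph and every cluster, $Y$ is the sum of the weights of the $T$-paths for $Y$. In particular, there are exactly $M(Y)$ of them.
\end{thm}

\begin{ex}\label{ex:star}
Let $\Gamma$ be the star with center $1$ and leaves $2,3,4$, and let $\bx=\{Y_1,Y_{12},Y_{123},Y_{1234}\}$. The set $S=\{1,3,4\}$ is not weakly rooted in the sense of \cite{BCKZ2}, because $\{v\in S: I_v\not\subseteq S\}=\{3,4\}$ is disconnected. In every $T$-path for $Y_S$, both $\omega_1$ and $\omega_4$ are empty. Let $x$ and $y$ range over the two words $1$ and $121$, and put $g=Z_1^{-1}+Z_1^{-2}Z_2^{-1}$. The eleven $T$-paths are as follows.
\[
\begin{array}{c|c|c|c}
\omega_2&\omega_3&\text{number}&\text{total weight}\\ \hline
\emptyset&\emptyset&1&Z_1Z_3Z_4\\
21312&\emptyset&1&Z_4/(Z_1Z_2)\\
21312&3x4y3&4&g^2/(Z_1Z_2Z_3)\\
21412&\emptyset&1&Z_3/(Z_1Z_2)\\
213x412\text{ or }214x312&\emptyset&4&2g/(Z_1Z_2)
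\end{array}
\]
Here $Y_1=Z_1$, $Y_3=Z_3+g$, and $Y_4=Z_4+g+g^2/Z_3$. The last column sums to $Y_1Y_3Y_4-Y_3-Y_4=Y_{134}$.
\end{ex}

\section{Proof for Bipartite Graphs and Hypergraphs}\label{sec:proof}

\subsection{Formulas in $\cA_\Gamma$}

Let $0\le k\le u$, and let $i\in[k+1,n]$ and $j\in[k+1,n+1]$ be distinct. Define $a^k_{ij}$ as the sum of $w_k(\omega)$ over the reduced walks $\omega$ from $i$ to $j$ whose interior letters lie in $[k]$. Such a walk visits $k$ at most once. If it does, the parts before and after $k$ are arbitrary reduced walks with interior in $[k-1]$. Hence
\begin{equation}\label{eq:a}
a^0_{ij}=a_{ij},\qquad a^k_{ij}=a^{k-1}_{ij}+a^{k-1}_{ik}\,Z_k^{-1}\,a^{k-1}_{kj}.
\end{equation}
This is the recurrence of Gaussian elimination; compare \cite[Lemma 4.13]{LP2}. Put $N^0=N$, and for $1\le k\le u$ let $N^k$ be the Schur complement, indexed by $[k+1,n]$, with entries
\[
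N^k_{ij}=N^{k-1}_{ij}-N^{k-1}_{ik}N^{k-1}_{kj}/N^{k-1}_{kk}.
\]
The product of the first $k$ pivots is $Y_{[k]}\ne0$. So these matrices are defined, and $N^{k-1}_{kk}=Z_k$.

\begin{lemma}\label{lem:schur}
For $0\le k\le u$ and $i\in[k+1,n]$, we have
\[
N^k_{ij}=-a^k_{ij}\quad(j\in[k+1,n],\ j\ne i),\qquad \sum_{j=k+1}^nN^k_{ij}X_j=a^k_{i,n+1}.
\]
\end{lemma}

\begin{proof}
For $k=0$ this is the definition of $N$. To pass from $k-1$ to $k$, add $a^{k-1}_{ik}/Z_k$ times the $k$th equation of the linear system to the $i$th, and apply \eqref{eq:a}.
\end{proof}

We also use the familiar path expansion of the adjugate.

\begin{lemma}\label{lem:adj}
Let $Q$ be a square matrix indexed by $B$, with off-diagonal entries $-q_{ij}$. Then
\[
\adj(Q)_{ij}=\sum_\pi q_{i_1i_2}\cdots q_{i_{r-1}i_r}\det Q_{B\setminus\pi},
\]
where $\pi=(i_1,\dots,i_r)$ runs over sequences of distinct elements of $B$ with $i_1=i$ and $i_r=j$.
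\end{lemma}

\begin{proof}
The left side is the coefficient of the entry $Q_{ji}$ in $\det Q$. A permutation sending $j$ to $i$ has a cycle $(i_1\cdots i_r)$ of the stated form. The sign $(-1)^{r-1}$ of this cycle cancels the signs of the $r-1$ entries $-q_{i_pi_{p+1}}$.
\end{proof}

\subsection{The Expansion Formula}

\begin{proof}[Proof of Theorem \ref{thm:Tpath}]
For $0\le k\le n$ and $B\subseteq[k+1,n]$, put $D_k(B)=\det N^{\bar k}_B$. Then $D_0(S)=Y_S$ and $D_n(\emptyset)=1$. For $Y=Y_S$ it therefore suffices to prove, for $1\le k\le n$ and $B\subseteq[k,n]$, that
\begin{equation}\label{eq:round}
D_{k-1}(B)=\sum_\omega\wt(\omega)\,D_k\bigl(B\setminus(\{k\}\cup\omega)\bigr),
\end{equation}
where $\omega$ runs over the choices for $\omega_k$ when $B_k=B$. We treat the four cases of Definition \ref{def:Tpath}. Note that a walk with distinct high letters is reduced if and only if all the pieces obtained by cutting it at its high letters are reduced.

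\emph{Case} (i). The Schur complement formula gives $D_{k-1}(B)=Z_kD_k(B\setminus\{k\})$.

\emph{Case} (ii). Let $\alpha$ be the column $(a^{k-1}_{ik})_{i\in B}$ and $\beta$ the row $(a^{k-1}_{kj})_{j\in B}$. By Lemma \ref{lem:schur}, we have $N^{k-1}_B=N^k_B+Z_k^{-1}\alpha\beta$. Since $\alpha\beta$ has rank at most one,
\[
D_{k-1}(B)=D_k(B)+Z_k^{-1}\beta\adj(N^k_B)\,\alpha.
\]
By Lemma \ref{lem:adj}, the second term equals
\begin{equation}\label{eq:closed}
\sum_\pi Z_k^{-1}a^{k-1}_{ki_1}\;a^k_{i_1i_2}\cdots a^k_{i_{r-1}i_r}\;a^{k-1}_{i_rk}\;D_k(B\setminus\pi),
\end{equation}
summed over nonempty sequences $\pi=(i_1,\dots,i_r)$ of distinct elements of $B$.

Now take a walk allowed in (ii). It is reduced and begins and ends at $k$, so it has a high letter. Cut it at its high letters $i_1,\dots,i_r$. The first and last pieces cannot contain a second $k$, so their interiors lie in $[k-1]$. The other pieces have interiors in $[k]$. Conversely, any reduced pieces of these kinds form an allowed walk. So the coefficient of $D_k(B\setminus\pi)$ in \eqref{eq:closed} is the total weight of the allowed walks whose sequence of high letters is $\pi$. The term $D_k(B)$ accounts for the empty choice.

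\emph{Case} (iii). By Lemma \ref{lem:schur}, for each $i\in B$,
\[
\sum_{j\in B}N^u_{ij}X_j=\sum_{b\in[u+1,n+1]\setminus B}a^u_{ib}X_b.
\]
Multiply this system by $\adj(N^u_B)$ and take the entry indexed by $k$. Lemma \ref{lem:adj} gives
\[
X_kD_{k-1}(B)=\sum_{\pi=(k=i_1,\dots,i_r)}\ \sum_{b\in[u+1,n+1]\setminus B}a^u_{i_1i_2}\cdots a^u_{i_{r-1}i_r}a^u_{i_rb}\,X_b\,D_k(B\setminus\pi).
\]
This is the analogue for $N^u$ of \cite[Lemma 4.7]{LP2}. Cutting the walks in (iii) at their high letters turns it into \eqref{eq:round}.

\emph{Case} (iv). Both sides of \eqref{eq:round} equal $\det N^u_B$.

Finally, let $Y=X_i$. If $i>u$, the only $T$-path is the one-letter walk, which has weight $X_i$. We use the same convention for $i=n+1$. If $i\le u$, then Lemma \ref{lem:schur} with $k=i-1$ gives
\begin{equation}\label{eq:X}
X_i=\sum_{j=i+1}^{n+1}Z_i^{-1}a^{i-1}_{ij}X_j.
\end{equation}
Cut a $T$-path for $X_i$ at its first letter $j>i$. The first piece is an arbitrary reduced walk from $i$ to $j$ with interior in $[i-1]$, and the second is an arbitrary $T$-path for $X_j$. The theorem follows from \eqref{eq:X} by downward induction on $i$.
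\end{proof}

\subsection{The Length of a Run}

By \emph{erasing the loops} of a walk we mean deleting closed subwalks until no letter is repeated. This preserves the first and last letters and introduces no new letter.

\begin{lemma}\label{lem:length}
We have $L=O(n^2\log(2M))$.
\end{lemma}

\begin{proof}
Fix a $T$-path. A \emph{block} is a nonempty factor of one of its walks which consists of low letters, and whose neighboring letters (there are at most two) are larger than all of its letters. Two blocks in a walk are either nested or separated by at least one letter. Otherwise each would contain a neighbor of the other, and each would have the larger maximum. Distinct nested blocks have distinct maxima, so a chain of blocks has at most $n$ members. The maximum of a block occurs once, and deleting it leaves at most two blocks.

Call a block \emph{long} if it repeats a letter and \emph{short} otherwise. Let $q$ be the number of minimal long blocks. We claim that $M\ge2^q$.

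Erase the loops of one long block $\eta$, obtaining $\eta'$. The new walk has the same endpoints and high letters, and it is still reduced. Indeed, a letter in $\eta'$ and an equal letter outside it are separated by a neighbor of $\eta$. If two equal letters on opposite sides of $\eta$ were separated by a larger letter of $\eta$, then the neighbors of $\eta$ are larger still and also lie between them. So we again have a $T$-path.

We may do this independently for each minimal long block. Two different sets of choices give different $T$-paths. To see this, consider the first block $\eta$ on which they differ. The two versions of $\eta$ begin at the same position and have different lengths, and each extends exactly up to the next letter larger than $\max\eta$, or to the end of the walk. This proves the claim.

Every long block contains a minimal one, so there are at most $nq$ long blocks. Each vertex is removed from the sets $B_k$ at most once, so the $T$-path has at most $2n$ high letters and at most $2n$ maximal blocks. Starting from the maximal blocks, repeatedly delete the maximum of a long block. After at most $nq$ deletions we are left with at most $2n+2nq$ short blocks, each with at most $n$ letters. Thus the $T$-path has $O(n^2(q+1))$ letters. The corresponding run has at most one step per letter and $O(n)$ other moves. Since $q\le\log_2M$, the lemma follows.
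\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Propositions \ref{prop:runs} and \ref{prop:Truns} and Theorem \ref{thm:Tpath} give $\chi(\cG_Y)=\chi(\cH_Y)=Y$. The network $\cD$ has $O(n^22^n)$ states and $O(n^32^n)$ moves, which bounds the size of $\cG_Y$. The hypergraph $\cH_Y$ has $(n+1)L$ tiles, each meeting $O(n^3)$ edges. Lemma \ref{lem:length} now bounds its size.
\end{proof}

\section{Proof for Planar Graphs}\label{sec:planar}

\subsection{Formulas and Circuits}

A \emph{formula} is an expression built from monomials by addition and multiplication. Its \emph{size} is the number of occurrences of monomials. Terms equal to zero are always omitted. The next construction is standard \cite{Val}.

\begin{lemma}\label{lem:planar}
The value of a formula of size $f$ equals $\chi(\mathcal P)$ for a planar bipartite graph $\mathcal P$ with monomial weights and $O(f)$ edges.
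\end{lemma}

\begin{proof}
Represent a monomial by one arc, a product by composition in series, and a sum by composition in parallel. This gives a network with $f$ arcs whose paths from source to sink have the required total weight. It can be drawn in the plane with all arcs pointing to the right. The incoming arcs at each node are then consecutive, so splitting preserves planarity. Now apply Lemma \ref{lem:split}. To avoid multiple edges, first subdivide each arc, giving one half weight $1$.
\end{proof}

A \emph{circuit} is a sequence of \emph{gates}, each of which is a monomial, a sum of distinct earlier gates, or a product of two earlier gates. A \emph{parse tree} of a gate is obtained by expanding it recursively, keeping one summand of each sum and both factors of each product. Its weight is the product of its leaves. The value of a gate is the total weight of its parse trees.

The following is a form of the depth reduction of Hyafil \cite{Hya} and of Valiant, Skyum, Berkowitz, and Rackoff \cite{VSBR}. We include a proof, since we must introduce no signs or constants.

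\begin{lemma}\label{lem:depth}
Let $e,d\ge2$. Suppose that a circuit has at most $e$ gates and that every parse tree of its last gate has at most $d$ nodes. Then the value of that gate has a formula of size $(ed)^{O(\log d)}$.
\end{lemma}

\begin{proof}
For a gate $g$ and $p\le d$, let $[g]_p$ be the total weight of the parse trees of $g$ with $p$ nodes. A \emph{context} is defined like a parse tree, except that one node, the \emph{hole}, is left unexpanded. The hole has weight $1$ and is not counted as a node. Let $[g,h]_p$ be the total weight of the contexts with root $g$, hole $h$, and $p$ nodes. For $p=0$ this is $0$ or $1$.

In a parse tree with $p$ nodes, let $x$ be the lowest node whose subtree has more than $p/2$ nodes. Removing $x$ leaves a context and at most two trees, all with at most $p/2$ nodes. When such pieces are reassembled, whether $x$ is the chosen node depends only on their sizes. Summing over their sizes and gates writes $[g]_p$ as a sum of $(ed)^{O(1)}$ products. Each product has boundedly many factors, which are monomials or quantities of index at most $p/2$.

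In a context with $p\ge1$ nodes, let $x$ be the lowest node on the path from the root to the hole whose subtree has more than $p/2$ nodes. Removing $x$ leaves two contexts with at most $p/2$ nodes, and at most one tree with fewer than $p$ nodes. Applying the previous paragraph to that tree gives an expression of the same kind for $[g,h]_p$.

So halving the index costs a factor $(ed)^{O(1)}$ in formula size. Iterate, and sum over $p\le d$.
\end{proof}

\subsection{Arbitrary Clusters}

Here we use repeated halving of paths, as in \cite{Sav}.

\begin{proof}[Proof of the first bound in Theorem \ref{thm:main}(3)]
By Lemma \ref{lem:planar}, we need a formula of size $2^{O(n)}$. By \eqref{eq:a}, each $a^k_{ij}$ has a formula of size $O(3^n)$. Iterating \eqref{eq:X} writes $X_i$ as a sum of at most $2^n$ products, each consisting of a monomial and at most $n$ such quantities. This settles the case $Y=X_i$.

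Let $Y=Y_S$. Call a state $(k,v,\Lambda)$ on a run a \emph{checkpoint} if $v=0$ or $v$ is high. Put $B=\Lambda\cap[k,n]$ in the first case and $B=\Lambda\setminus[\bar k]$ in the second. By the proof of Proposition \ref{prop:Truns}, a checkpoint is determined by $(k,v,B)$.

The checkpoints cut a run into at most $3n$ segments, since each segment ends a round, ends with a start, or ends with a step onto a high vertex. Along a segment, $B$ gains no element and loses at most one. By the decomposition in the proof of Theorem \ref{thm:Tpath}, the total weight of the segments between two given checkpoints is zero, a monomial, or a monomial times one $a^k_{ij}$.

Let $f(h)$ be the largest formula size needed for the total weight of the paths between two checkpoints with a prescribed number $h'\le h$ of segments. Then $f(1)=O(3^n)$. For $h'\ge2$, sum over the checkpoint reached after $\lceil h'/2\rceil$ segments. Its set $B$ lies between two given sets that differ in at most $h$ elements, so there are at most $(n+2)^22^h$ possibilities. Therefore
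\[
f(h)\le 2(n+2)^2\,2^h\,f(\lceil h/2\rceil)\qquad(h\ge2).
\]
This gives $f(3n)=2^{O(n)}$. Summing over the number of segments completes the proof.
\end{proof}

\subsection{Clusters of $Y$-variables}

From now on $u=n$. Only cases (i) and (ii) of Definition \ref{def:Tpath} occur. So all walks in a $T$-path for $Y_S$ are closed, and the empty choice is allowed in every round. The key point is that the early walks can leave a set $I_k$ only rarely.

\begin{lemma}\label{lem:cross}
Suppose that $I_k\not\subseteq S$. In any $T$-path for $Y_S$, the walks $\omega_1,\dots,\omega_k$ together leave $I_k$ at most $c_0:=3+\log_2\log_2(2M)$ times.
\end{lemma}

\begin{proof}
Suppose that they leave $I_k$ exactly $c\ge3$ times. Read the closed walks cyclically. Each departure begins an \emph{excursion}, which ends at the next visit to $I_k$. Each excursion contains a letter larger than $k$, because $I_k$ is a strongly connected component of $[k]$. Letters larger than $k$ are high in rounds $1,\dots,k$. They therefore lie in $S$, and each occurs at most once in all the excursions together. Number the excursions $\varepsilon_1,\dots,\varepsilon_c$ so that their maxima satisfy $v_1<\dots<v_c$, and put $v=v_{c-1}$. We will construct $\rho_{c-2}$ different $T$-paths for $Y_S$. By \eqref{eq:rho}, this gives $2^{c-3}\le\log_2M$, as required.

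\emph{Rounds before $v$.} Let $K$ consist of $I_k$ and the letters of $\varepsilon_{c-1}$. This set is strongly connected, has maximum $v\in S$, and is not contained in $S$. Let $j<v$ be the largest element of $K\setminus S$, and leave all rounds before $j$ empty. Then
\begin{equation}\label{eq:inv}
j\notin B_j\qquad\text{and}\qquad K\cap[j+1,n]\subseteq B_j.
\end{equation}
In round $j$, take a shortest path in $K$ from $j$ to a larger vertex, followed by a shortest path in $K$ back to $j$. This walk is reduced, and its high letters are distinct elements of $B_j$. Let $j'>j$ be its largest letter, and leave the rounds strictly between $j$ and $j'$ empty. Then \eqref{eq:inv} holds for $j'$. Repeating this, we reach round $v$ with $v\notin B_v$. No letter larger than $v$ has been used, so $B_v=S\cap[v+1,n]$.

\emph{Round $v$.} Let $x_1\cdots x_r$ be any reduced word in the letters $1,\dots,c-2$. Follow $\varepsilon_{c-1}$ from $v$ to its end, then follow $\varepsilon_{x_1},\dots,\varepsilon_{x_r},\varepsilon_c$, and finally follow $\varepsilon_{c-1}$ from its beginning to $v$. Connect consecutive parts by paths inside $I_k$. Then erase the loops in each maximal factor with letters in $[k]$.

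The resulting closed walk is reduced. Equal letters in $[k]$ lie in different such factors, so a letter larger than $k$ separates them. The two copies of $v$ are separated by $v_c$. Any other two equal letters lie in two copies of some $\varepsilon_i$ with $i\le c-2$. Between these copies lies a copy of some $\varepsilon_{i'}$ with $i'>i$, and it contains $v_{i'}>v_i$. Moreover, the letters larger than $v$ all lie in $\varepsilon_c$, so they are distinct elements of $B_v$. Hence the walk is allowed in round $v$.

Leave all later rounds empty. The word $x_1\cdots x_r$ can be read off from the occurrences of $v_1,\dots,v_{c-2}$ in round $v$, so these $\rho_{c-2}$ $T$-paths are different.
\end{proof}

We now sum over $T$-paths one strongly connected component at a time, remembering only what crosses the current boundary. This method is familiar from directed tree-width \cite{JRST}.

\begin{proof}[Proof of the second bound in Theorem \ref{thm:main}(3)]
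We construct a circuit for $Y$ with $\exp(O(\log^2m))$ gates whose parse trees have $O(nL)$ nodes. Lemma \ref{lem:length} gives $nL=m^{O(1)}$, so Lemmas \ref{lem:depth} and \ref{lem:planar} then finish the proof.

The recurrence \eqref{eq:a} is a circuit with $O(n^3)$ gates. The parse trees of $a^k_{ij}$ correspond to the walks that it counts, and a walk with $\ell$ arrows has a parse tree with $O(n\ell)$ nodes. Adding \eqref{eq:X} gives the required circuit for $X_i$. Now let $Y=Y_S$.

\emph{Step 1: relabeling.} Call $k$ \emph{inner} if $I_k\subseteq S$. Move the inner vertices to the front, keeping the relative order within each of the two groups. Since $j\in I_k$ implies $I_j\subseteq I_k$, each $k$ remains the largest element of $I_k$. Every strongly connected set $K$ lies in $I_{\max K}$, so it has the same largest element in both orders. Hence the new order defines the same sets $I_k$ and the same cluster, and we may assume that the inner vertices come first. They all lie in $S$, so their rounds are empty in every $T$-path.

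\emph{Step 2: local conditions.} A \emph{link} is a tuple $(k,p,i,j)$ with $k\in[n]$, $0\le p\le n$, and distinct $i,j\in[k,n]$. We say that it goes from $i$ to $j$ in round $k$ and position $p$. Its weight is $Z_k^{-1}a^{k-1}_{kj}$ if $i=k$, it is $a^{k-1}_{ik}$ if $j=k$, and it is $a^k_{ij}$ otherwise. We discard links of weight zero. A walk $\omega_k$ with high letters $i_1,\dots,i_r$ determines the links
\[
(k,0,k,i_1),\ (k,1,i_1,i_2),\ \dots,\ (k,r,i_r,k).
\]
The \emph{skeleton} of a $T$-path is the set of all its links. By Step 1, no link of a skeleton meets an inner vertex. A set of links is a skeleton if and only if the following hold at every vertex $v$.
\begin{enumerate}[(a)]
\item Either no link of a round before $v$ meets $v$, or $v\in S$ and exactly two do. In the latter case they have the same round, one enters $v$ in some position $p$, and the other leaves $v$ in position $p+1$.
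\item Either no link of round $v$ meets $v$, or exactly two do, one entering $v$ and the other leaving $v$ in position $0$. The latter is forbidden if $v\in S$ and no link of an earlier round meets $v$.
\end{enumerate}
Indeed, these conditions make the links of round $k$ a union of disjoint cycles. Positions would increase all the way around a cycle avoiding $k$, so there is at most one cycle, and it passes through $k$. What remains of (a) and (b) restates Definition \ref{def:Tpath}.

Give $v$ the weight $Z_v$ if $v\in S$ and no link meets $v$. Otherwise give it the product of the weights of the links leaving $v$. By Theorem \ref{thm:Tpath} and the decomposition used for \eqref{eq:closed}, $Y_S$ is the sum over all skeletons of the product of the vertex weights.

\emph{Step 3: small cuts.} Split $[n]$ recursively into two parts until only singletons remain. From a set that is not strongly connected, split off a strongly connected component that sends no arrow to the rest of the set. From a set $I_k$ with more than one element, split off $\{k\}$. The components of $[n]$ and of $I_k\setminus\{k\}$ are again sets $I_j$, so this is well defined. It produces a family $\cJ$ of $2n-1$ sets.

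A link \emph{crosses} $J$ if exactly one of its ends lies in $J$. We claim that at most $c:=2c_0+2$ links of any skeleton cross any $J\in\cJ$. Each crossing link accounts for a separate entry or exit of the corresponding walk, and a closed walk enters $J$ as often as it leaves. There are four cases.
\begin{itemize}
\item If $J$ is a singleton, at most four links meet it. If $J\subseteq I_k$ with $k$ inner, no link meets it.
\item If $J$ is a union of components of $[n]$, no closed walk enters it.
\item If $J=I_k$ with $k$ not inner, the links meeting $J$ have round at most $k$. By Lemma \ref{lem:cross}, at most $2c_0$ of them cross $J$.
\item Otherwise $J\subseteq I_k\setminus\{k\}$ for some $k$ that is not inner, and $J$ receives no arrow from $I_k\setminus(J\cup\{k\})$. The links meeting $J$ have round less than $k$. The walks of those rounds enter $J$ at most once from $k$, which is high for them, and at most $c_0$ times from outside $I_k$.
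\end{itemize}
This proves the claim.

\emph{Step 4: the circuit.} Let $J\in\cJ$, and let $E$ be a set of at most $c$ links crossing $J$. Consider the sets of links, each link meeting $J$, such that (a) and (b) hold at every vertex of $J$, the links crossing $J$ are exactly those of $E$, and at most $c$ links cross each member of $\cJ$ contained in $J$. Let $\Phi_J(E)$ be the sum, over these sets, of the product of the weights of the vertices of $J$. By Steps 2 and 3, we have $Y_S=\Phi_{[n]}(\emptyset)$.

For a singleton, $\Phi_J(E)$ is zero or a single vertex weight. If $J$ splits into $J_1$ and $J_2$, then
\[
\Phi_J(E)=\sum\Phi_{J_1}(E_1)\,\Phi_{J_2}(E_2),
\]
summed over the pairs $E_1,E_2$ which contain the same links between $J_1$ and $J_2$ and whose other links make up $E$. There are at most $(n+1)^4$ links, and $c=O(\log m)$. Together with \eqref{eq:a}, we obtain a circuit with $(n+1)^{O(c)}=\exp(O(\log^2m))$ gates. A parse tree of $\Phi_{[n]}(\emptyset)$ uses $O(n)$ nodes to choose a skeleton, and then chooses a walk for each link. These walks form a $T$-path, so the tree has $O(nL)$ nodes.
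\end{proof}

\section{Counting Perfect Matchings}\label{sec:counting}

Each graph and hypergraph in Theorem \ref{thm:main} has exactly $M(Y)$ perfect matchings. Specializing the identity $Y_S=\det N_S$ shows that $M(Y_S)$ is the determinant of $N_S$ with each diagonal entry $Y_v$ replaced by $M(Y_v)$. This is the counterpart, for arbitrary $S$, of the determinantal count in \cite[Theorem 9.1]{BCKZ2}. In Example \ref{ex:star} the diagonal entries become $1,3,7$, and the determinant is $11$.

Counting also gives the lower bounds. They hold for any notion of matching, including the admissible matchings of \cite{BCKZ2}, provided that the weights are monomials in the cluster.

\begin{thm}\label{thm:lower}
Let $E$ be a finite set weighted by monomials, let $\mathcal F$ be any family of subsets of $E$, and suppose that
\[
Y=\frac1\ell\sum_{P\in\mathcal F}\prod_{e\in P}\wt(e)
\]
for some monomial $\ell$. Then $|E|\ge\log_2M(Y)$. For every $n\ge4$ there are a tree on $n$ vertices, a cluster of $Y$-variables, and a cluster variable $Y$ with $\log_2M(Y)\ge2^{n-3}$.
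\end{thm}

\begin{proof}
Setting all $A_i$ and all elements of the cluster to $1$ gives $M(Y)=|\mathcal F|\le2^{|E|}$.

For the second statement, let $\Gamma$ be the star with center $1$, and take $u=n$ and $Y=Y_{\{n\}}$. Let $x$ and $y$ be reduced words in the letters $2,\dots,n-2$. Form the word $(n-1)\,x\,n\,y\,(n-1)$, and insert the letter $1$ between every two consecutive letters. This is a reduced closed walk whose only letter larger than $n-1$ is $n$. Taking it as $\omega_{n-1}$, with all other rounds empty, gives a $T$-path for $Y$. By Theorem \ref{thm:Tpath} and \eqref{eq:rho}, we get $M(Y)\ge\rho_{n-3}^2\ge2^{2^{n-3}}$.
\end{proof}

Thus the base $2$ in Theorem \ref{thm:main}(1) cannot be lowered, even for trees. Moreover, whenever $Y$ is not a monomial, the size of $\cH_Y$ is within a factor $O(n^6)$ of that of the smallest matching formula for $Y$ with monomial weights.

\end{document}
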